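# Equilibrium and critical slowing in the invaded cluster algorithm for Potts models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The invaded cluster algorithm is analyzed rigorously, in its original form, on the $d$-dimensional torus. For every stopping rule, the algorithm is shown to sample a Potts Gibbs state in the thermodynamic limit if its temperature estimator is sharply peaked. In the absence of latent heat the converse also holds. The hypothesis is proved, at all parameter values, for the density rule in every dimension and for the energy rule in two dimensions. For these rules, local equilibrium is reached in a number of steps independent of the system size. For the two-dimensional Ising model it is shown that no stopping rule can both locate the critical point and avoid critical slowing.

## I. Introduction

This paper studies the invaded cluster (IC) algorithm of Machta, Choi, Lucke, Schweizer and Chayes [1,2]. The algorithm resembles that of Swendsen and Wang (SW) [3], but takes no temperature as input. It occupies satisfied bonds in random order until a stopping rule is met. The fraction $f$ of the satisfied bonds that were used is its estimate of $p=1-e^{-\beta}$.

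Reference [2] proves one theorem: for the density rule, the stationary distribution is the random-cluster measure with a fixed number of bonds. Its main conjecture is that the stationary distribution of the algorithm, the *IC ensemble*, has the local observables of a Gibbs state in infinite volume. The authors point out that they cannot prove this even if the fluctuations of $f$ are assumed to vanish. They also speculate that the algorithm has no critical slowing for Ising models.

Later work has mostly been numerical. Moriarty, Machta and Chayes [4] argued that small subsystems should follow SW dynamics, and observed that subsystem energies slow down. Tomita and Okabe [5] and Balog and Uzelac [6] changed the algorithm so as to restrain its temperature fluctuations. The rigorous models of self-organized criticality in [7] are static measures. We know of no earlier proof of the conjecture for any stopping rule on $\mathbb Z^d$.

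We obtain the following results for the unmodified algorithm.

- For every stopping rule, a sharp peak in $f$ implies that the local state is Gibbs at the peak value. Without latent heat the converse holds (Theorem 1).
- The conjecture is true for the density rule in all dimensions (Theorem 2) and for the energy rule in two dimensions (Theorem 3). This includes critical points and coexistence regions. No stationary distribution is known explicitly for the energy rule.
- For the two-dimensional Ising model and every stopping rule, some observable stays correlated for a time of order at least $\log\big(1/\mathbb E(f-p_c)^2\big)$, up to a finite-size cutoff (Theorem 4). So the conjecture and the absence of critical slowing cannot both hold.

For the spanning, mass and susceptibility rules we do not prove that $f$ is peaked, or locate its peak. For those rules the results are conditional.

The use of entropy production to identify Gibbs states goes back to Holley [8]. The new observation is that a stopping rule, however nonlocal, costs only a logarithmic amount of entropy per step. The energy rule also needs a planar percolation theorem of Glazman, Harel and Zelesko [9]. Theorem 4 combines the test function of Li and Sokal [10] with the forward–backward martingales of Lyons and Zheng [11], and confirms the subsystem slowing predicted in [4].

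Section II gives the definitions, Sec. III treats validity and Sec. IV treats dynamics.

## II. Invaded cluster method for Potts models

### A. Potts models

Fix integers $q\ge2$ and $d\ge2$. The torus of side $L$ has $N=L^d$ sites and $M=dN$ bonds, and each site carries one of $q$ spin values. A bond is *satisfied* if its two spins agree, and $S(\sigma)$ is the number of satisfied bonds. The Gibbs weight is $e^{\beta S(\sigma)}$. We label temperatures by $p=1-e^{-\beta}$.

Let $s_-(p)\le s_+(p)$ be the one-sided $\beta$-derivatives of the pressure $\lim M^{-1}\log\sum_\sigma e^{\beta S(\sigma)}$. They differ exactly when there is latent heat. We use these standard facts [12]:

- The pressure is strictly convex.
- A translation-invariant Gibbs state has a density of satisfied bonds in $[s_-(p),s_+(p)]$, and its ergodic components are Gibbs states.
- A measure with the correct single-site conditional probabilities is a Gibbs state.

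It follows that, as $p$ ranges over $(0,1)$, the intervals $[s_-(p),s_+(p)]$ partition $(1/q,1)$. The intervals $[ps_-(p),ps_+(p)]$ partition $(0,1)$.

### B. The algorithm

A *stopping rule* is any condition on the set of occupied bonds. It may depend on $L$. Given $\sigma_t$, occupy its satisfied bonds in uniformly random order until the condition holds or none is left. Call the occupied set $\omega_t$. Give the clusters of $\omega_t$ independent uniform spins to obtain $\sigma_{t+1}$. Write
$$S_t=S(\sigma_t),\qquad A_t=|\omega_t|,\qquad f_t=A_t/S_t,$$
with $0/0=0$. A given ordered configuration can be reached in one step from any configuration, so the stationary distribution is unique.

A *run* is a sequence of experiments in which $L\to\infty$ and the number of steps $T\to\infty$. The two rates are unrelated and the initial distributions are arbitrary. The time $t$ is drawn uniformly from $\{0,\dots,T-1\}$, and an origin $v$ is drawn uniformly from the torus. Convergence in probability includes these choices. A *local limit* is a subsequential weak limit of the law of $\sigma_t$ seen from $v$. Replacing $t$ by $t+1$ changes laws by at most $1/T$ in total variation.

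Stationary runs are a special case, so every statement about runs applies to the IC ensemble. Also, $T$ may grow arbitrarily slowly. Convergence in every run therefore means that time averages reach a prescribed local accuracy after a number of steps independent of $L$, once $L$ is large.

### C. Stopping rules

The extension, topological, mass and susceptibility rules of [2] are all stopping rules in this sense. Two further rules from [2] will be treated separately.

- The *density rule* stops when $\lceil\rho M\rceil$ bonds are occupied.
- The *energy rule* stops when $I(\omega)>\varepsilon M$, where $I(\omega)$ counts the lattice bonds with both ends in the same cluster.

For these two rules we assume that the condition can be met on the initial configuration. It can then be met at all later times, because every bond of $\omega_t$ is satisfied in $\sigma_{t+1}$. The assumption holds for an ordered start and for a stationary start.

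Below, $c$ and $C$ denote positive constants that do not depend on $L$, $T$ or the stopping rule.

## III. Validity of the IC method

### A. Comparison with the Swendsen–Wang bond step

Let $Q(\omega|\sigma)$ be the law of the IC bond step. The SW bond step with parameter $\theta$ has law
$$B_\theta(\omega|\sigma)=\theta^{|\omega|}(1-\theta)^{S(\sigma)-|\omega|}$$
on sets of satisfied bonds. Put $A=|\omega|$, $S=S(\sigma)$, $f=A/S$ and $\lambda=\log(M+1)$. The IC step can produce $\omega$ only if $\omega$ consists of the first $A$ satisfied bonds. Hence, for every rule,
$$Q(\omega|\sigma)\le\binom SA^{-1}.\tag{1}$$
We also have
$$-\log\Big[\binom SA B_\theta(\omega|\sigma)\Big]\le\lambda+\frac{M(f-\theta)^2}{\theta(1-\theta)},\tag{2}$$
where the last term is absent if $\theta=f$. Indeed, $A$ is a mode of the binomial law with parameters $(S,f)$, so it has probability at least $1/(M+1)$. Further, $\log(B_f/B_\theta)$ is $S$ times a binary relative entropy, and this is at most $S(f-\theta)^2/\theta(1-\theta)$.

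We measure the departure from SW dynamics, forward and backward in time, by the mean relative entropies
$$D_t^+(\theta)=\mathbb E\log\frac{\mathbb P(\omega_t|\sigma_t,A_t)}{B_\theta(\omega_t|\sigma_t)},\qquad
D_t^-(\theta)=\mathbb E\log\frac{\mathbb P(\omega_t|\sigma_{t+1},A_t)}{B_\theta(\omega_t|\sigma_{t+1})}.$$
Here $\theta$ may be a function of the conditioning variables. A bar denotes the average over $0\le t<T$.

**Lemma 1.** For every stopping rule:

(a) $D_t^+(f_t)\le2\lambda$.

(b) For fixed $0<p<1$,
$$\overline{D^\pm_t(p)}\le C\big(M\,\overline{\mathbb E(f_t-p)^2}+\lambda+M/T\big).$$
In stationarity the term $M/T$ may be omitted.

(c) For $\theta_t=A_t/S_{t+1}$,
$$\overline{D_t^-(\theta_t)}\le2\lambda+\frac{N\log q}T+\overline{W_t},\qquad
W_t=\mathbb E\log\Big[\binom{S_{t+1}}{A_t}\Big/\binom{S_t}{A_t}\Big].$$

*Proof.* Let $H$ denote Shannon entropy. Since $A_t$ takes at most $M+1$ values, conditioning on it costs at most $\lambda$. By (1),
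$$D_t^+(\theta)\le\lambda-\mathbb E\log\Big[\binom{S_t}{A_t}B_\theta(\omega_t|\sigma_t)\Big].$$
With (2), this gives (a) and the forward half of (b).

Given $\omega_t$, both $\sigma_t$ and $\sigma_{t+1}$ are constant on clusters, and $\sigma_{t+1}$ is uniform among such configurations. Therefore
$$H(\sigma_t)+\mathbb E\log\binom{S_t}{A_t}\le H(\sigma_t,\omega_t)\le H(\sigma_{t+1},\omega_t),$$
where the first inequality is (1). The chain rule gives
$$H(\sigma_{t+1},\omega_t)\le H(\sigma_{t+1})+\lambda-\mathbb E\log B_\theta(\omega_t|\sigma_{t+1})-D_t^-(\theta).$$
Together these yield
$$D_t^-(\theta)\le H(\sigma_{t+1})-H(\sigma_t)+\lambda-\mathbb E\log\Big[\binom{S_t}{A_t}B_\theta(\omega_t|\sigma_{t+1})\Big].\tag{3}$$
The entropy differences telescope, with sum at most $N\log q$.

For (b), use $B_p(\omega_t|\sigma_{t+1})=e^{-\beta(S_{t+1}-S_t)}B_p(\omega_t|\sigma_t)$ and (2). The terms $\beta(S_{t+1}-S_t)$ also telescope. In stationarity, let $T\to\infty$.

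For (c), apply (2) to the pair $(\sigma_{t+1},\omega_t)$, whose occupied fraction is $\theta_t$. ∎

These global bounds have local consequences. Fix a finite set $F$ of bonds and let $D$ be either of the relative entropies above. Let $e_v(F)$ be the expected total variation distance, on the translate $F+v$, between the conditional law of $\omega_t$ and $B_\theta$.

The measure $B_\theta$ is a product measure, and each bond lies in at most $|F|$ translates. By Shearer's inequality, the relative entropies of the marginals on the translates sum to at most $|F|D$. Pinsker's and Jensen's inequalities then give
$$\frac1N\sum_v e_v(F)\le\Big(\frac{|F|\,D}{2N}\Big)^{1/2}.\tag{4}$$

### B. A criterion for all stopping rules

**Lemma 2.** Let $\theta_t$ be either a constant in $(0,1)$ or $A_t/S_{t+1}$. In the second case assume that $S_{t+1}\ge cM$ with probability tending to one. Suppose that $\overline{D_t^-(\theta_t)}=o(M)$ along a run. Let $(a,s,\theta,\sigma,\omega)$ be a subsequential limit of
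$$(A_t/M,\ S_{t+1}/M,\ \theta_t,\ \sigma_{t+1},\ \omega_t),$$
with the configurations seen from $v$. Then $\theta<1$ almost surely on $\{a<1\}$. On $\{\theta<1\}$, the conditional law of $\sigma$ given $(a,s,\theta)$ is a translation-invariant Gibbs state at $\theta$, and $s\in[s_-(\theta),s_+(\theta)]$.

*Proof.* Since $v$ is uniform, the law of $(\sigma,\omega)$ given $(a,s,\theta)$ is translation invariant. Its densities of occupied and satisfied bonds are $a$ and $s$. The limit has three further properties.

(i) Given $(a,s,\theta,\sigma)$, the satisfied bonds are occupied independently with probability $\theta$. This follows from (4).

(ii) The joint law is unchanged if a permutation of the spin values is applied at a site $x$ whenever $x$ is isolated in $\omega$. In finite volume this operation preserves the law of $(\sigma_{t+1},\omega_t)$ and changes $S_{t+1}$ by at most $2d$.

(iii) For each finite set $V$ of sites, $\mathbb P(\sigma\text{ is constant on }V\mid\omega)\ge q^{-|V|}$. This holds in finite volume and passes to the limit.

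Condition on $(a,s,\theta)$ and on all spins except $\sigma_x$. Let $m_x(\alpha)$ be the number of neighbors of $x$ with spin $\alpha$. By (i), the probability that $x$ is isolated and has spin $\alpha$ equals
$$\mathbb P(\sigma_x=\alpha\mid\cdot)\,(1-\theta)^{m_x(\alpha)}.\tag{5}$$
By (ii), this does not depend on $\alpha$. If $\theta<1$, it follows that $\mathbb P(\sigma_x=\alpha\mid\cdot)\propto(1-\theta)^{-m_x(\alpha)}$. These are the single-site Gibbs probabilities at $\theta$, which proves the second assertion.

If $\theta=1$, take $\alpha$ to be the spin of a neighbor. Then (5) vanishes, so there are no isolated sites. If $\theta<1$, there are almost surely isolated sites, by (i). Thus $\{\theta=1\}$ agrees almost surely with an event determined by $\omega$.

On that event every satisfied bond is occupied. By (iii), any vacant bond would be satisfied with positive conditional probability. So there are no vacant bonds, and $a=1$. ∎

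**Theorem 1.** Consider a run with arbitrary stopping rules, and let $0<p<1$.

(a) If $f_t\to p$ in probability, every local limit is a translation-invariant Gibbs state at $p$.

(b) If $S_t/M$ converges in probability to a number $s\in[s_-(p),s_+(p)]$, then $f_t\to p$ in probability.

(c) If $s_-(p)=s_+(p)$ and every local limit is a Gibbs state at $p$, then $S_t/M\to s_+(p)$ in probability.

In particular, the three conditions are equivalent when there is no latent heat at $p$.

*Proof.* (a) Lemma 1(b) gives $\overline{D^-_t(p)}=o(M)$. Apply Lemma 2 with $\theta_t=p$.

(b) For $A\le S\le S'\le M$ and $k=S'-S$,
$$\binom{S'}A\Big/\binom SA=\binom{S'}k\Big/\binom{S'-A}k\le\binom Mk.$$
Since $|S_{t+1}-S_t|=o(M)$ in probability, $\overline{W_t}\le o(M)$. By Lemma 1(c), Lemma 2 applies with $\theta_t=A_t/S_{t+1}$. In any limit $a\le s<1$, so $\theta<1$ and $s\in[s_-(\theta),s_+(\theta)]$. This forces $\theta=p$. Hence $f_t=\theta_tS_{t+1}/S_t\to p$.

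(c) Take a joint limit $(s,\sigma)$ of $(S_t/M,\sigma_t)$. Every ergodic component of the law of $\sigma$ is Gibbs at $p$. So the spatial density of satisfied bonds in $\sigma$ equals $s_+(p)$ almost surely. Its conditional expectation given $s$ is $s$. ∎

### C. The density rule

**Theorem 2.** Let $0<\rho<1$, and define $p$ by $\rho\in[ps_-(p),ps_+(p)]$. In every run with the density rule, $f_t\to p$ in probability. Every local limit is a Gibbs state at $p$ with density $\rho/p$ of satisfied bonds.

If $d=2$ and $\rho=1/2$, then $p$ is the transition point $p_c=\sqrt q/(1+\sqrt q)$, and in stationarity
$$\mathbb E(f-p_c)^2\le CL^{-1}\log L.\tag{6}$$

*Proof.* Since $A_t$ is constant, the $W_t$ telescope and $\overline{W_t}\le(M\log2)/T$. Also $S_{t+1}\ge\rho M$. Lemmas 1(c) and 2 therefore apply, with $a=\rho<1$. In any limit,
$$\rho=\theta s\in[\theta s_-(\theta),\theta s_+(\theta)],$$
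so $\theta=p$ and $s=\rho/p$. Since $f_{t+1}=\theta_t$, the first part follows.

Now let $d=2$ and $\rho=1/2$. The self-dual point $p_c$ is the transition point [13], and (6) implies $p=p_c$. It remains to prove (6).

Let $\pi$ be the Edwards–Sokal measure at $p_c$ [14]. By the theorem of [2], the stationary law of $(\sigma_t,\omega_t)$ is $\pi$ conditioned on $|\omega|=M/2$. We claim that
$$\pi(|\omega|=M/2)\ge e^{-CL\log L}.\tag{7}$$

The bond marginal of $\pi$ has weights $q^{\kappa(\omega)+|\omega|/2}$, where $\kappa$ counts clusters. Changing one bond changes a weight by a bounded factor. Cut the torus into two congruent rectangles, discarding $O(L)$ bonds and sites. Let $w(j)$ be the total weight of the configurations of one rectangle with $j$ bonds, and choose $j$ to maximize it. The partition function of the torus is then at most $e^{CL}w(j)^2$.

Planar duality, followed by changes at $O(L)$ boundary bonds, turns a $j$-bond configuration of a rectangle into one with $M/2-j+O(L)$ bonds. By Euler's formula, it changes the weight by a factor $e^{O(L)}$. Fill one rectangle with a $j$-bond configuration and the other with the dual of a second one. Then alter $O(L)$ bonds to make the total exactly $M/2$. This map is at most $M^{O(L)}$-to-one, which proves (7).

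Under $\pi$, given $\sigma$, the number $|\omega|$ is binomial with parameters $(S,p_c)$. On the conditioning event $S\ge M/2$. Hoeffding's inequality and (7) give
$$\mathbb P(|f-p_c|>u)\le2\exp\big(CL\log L-u^2M\big),$$
and (6) follows by integration. ∎

At a first-order transition, Theorem 2 shows that every $\rho$ in an interval returns the transition temperature. The local state is then a mixture of the coexisting phases with the prescribed energy.

### D. The energy rule in two dimensions

One might expect the energy rule to fix $S_{t+1}$ by the law of large numbers. This fails if two large clusters share a positive fraction of all bonds, because $S_{t+1}$ then depends macroscopically on whether they receive the same spin. We show that planarity excludes this situation.

A connected graph has at least $k$ *ends* if deleting some finite set leaves $k$ infinite components. We use three known results.

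- **(BK)** Almost surely, no component of a translation-invariant random subgraph of $\mathbb Z^2$ has more than two ends. This is the Burton–Keane argument [15,16].
- **(U)** Independent bond percolation on such a subgraph has almost surely at most one infinite cluster in each component [16, Secs. 6 and 8].
- **(GHZ)** Independent site percolation with parameter at most $1/2$ on an infinite, connected, locally finite planar graph has almost surely either zero or infinitely many infinite clusters [9, Theorem 1].

**Theorem 3.** Let $d=2$ and $0<\varepsilon<1$. Define $p$ by
$$\varepsilon+(1-\varepsilon)/q\in[s_-(p),s_+(p)].$$
In every run with the energy rule, $f_t\to p$ in probability and every local limit is a Gibbs state at $p$.

*Proof.* By Theorem 1 it suffices to prove that $S_{t+1}/M\to\varepsilon+(1-\varepsilon)/q$ in probability.

Pass to a subsequence along which $(f_{t+n},\sigma_{t+n},\omega_{t+n})_{n\in\mathbb Z}$, seen from $v$, converges. Call the limit $(f_n,\sigma_n,\omega_n)_{n\in\mathbb Z}$. It is invariant under translations in space and time, and has these properties:

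- Given $(f_n,\sigma_n)$, the set $\omega_n$ is independent percolation with parameter $f_n$ on the satisfied bonds. This follows from Lemma 1(a) and (4).
- The configuration $\sigma_{n+1}$ is constant on the clusters of $\omega_n$. Given $\omega_n$, the finite clusters have independent uniform spins.
- Property (iii) from the proof of Lemma 2 holds for $(\sigma_{n+1},\omega_n)$.

Call a connected component of satisfied bonds a *domain*. Let $\mathcal N_n$ be the number of infinite clusters of $\omega_n$.

*Step 1: every infinite domain of $\sigma_{n+1}$ contains an infinite cluster of $\omega_n$.*

Form a graph whose vertices are the finite clusters of $\omega_n$, with two of them adjacent if a lattice bond joins them. This graph is planar and locally finite. Given $\omega_n$, the vertices with spin $\alpha$ form independent site percolation with parameter $1/q\le1/2$.

Suppose that this percolation has an infinite cluster with positive probability. By (GHZ), some component of the graph then contains infinitely many. Changing finitely many spins to $\alpha$ joins three of them. So, with positive probability, the sites that lie in finite clusters of spin $\alpha$ induce a component with at least three ends. This contradicts (BK) and proves Step 1.

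By (U), each domain of $\sigma_{n+1}$ contains at most one infinite cluster of $\omega_{n+1}$. Hence $\mathcal N_{n+1}\le\mathcal N_n$. By stationarity, all the $\mathcal N_n$ are almost surely equal to a single random variable $\mathcal N$.

*Step 2: the event $2\le\mathcal N<\infty$ has probability zero.*

Otherwise, with positive probability, $\mathcal N_n$ is finite and some fixed box meets two infinite clusters of $\omega_n$. By (iii), with positive probability $\sigma_{n+1}$ is also constant on that box. The two clusters then lie in one domain. Step 1 and (U) give $\mathcal N_{n+1}<\mathcal N_n$, a contradiction.

*Step 3: if $f_n<1$, then $\mathcal N_n\le2$.*

When $f_n<1$, every infinite cluster of $\omega_n$ has one end. Otherwise, vacating finitely many bonds would produce two infinite clusters in one domain with positive probability, contrary to (U).

Consider the dual configuration, made of the dual bonds that cross vacant bonds. It has at most one infinite cluster. Indeed, two infinite dual clusters would be separated by a doubly infinite occupied path. Take a ray in each dual cluster and join the rays by a finite path of the dual lattice. The resulting curve crosses only finitely many occupied bonds, and the two tails of the occupied path lie on opposite sides of it. The cluster of that path would then have two ends.

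Now suppose that $\mathcal N_n\ge3$. Choose a box meeting three infinite clusters, and in each of them a ray that leaves the box for good. Rays from different clusters are not connected, so each of the three sectors between them contains an infinite dual path. These dual paths belong to the unique infinite dual cluster. Outside the box they are separated by the occupied rays, so that cluster has at least three ends. This contradicts (BK).

*Step 4: the event $\mathcal N=\infty$ has probability zero.*

On this event, Step 3 gives $f_n=1$ for all $n$. Then $\omega_{n+1}$ is the set of all satisfied bonds of $\sigma_{n+1}$, and it contains $\omega_n$. The event is invariant in time, so stationarity gives $\omega_{n+1}=\omega_n$ on it. But the event is determined by $\omega_n$. By (iii), each vacant bond of $\omega_n$ becomes satisfied with positive conditional probability. So there are no vacant bonds, which contradicts $\mathcal N=\infty$.

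*Step 5: the energy concentrates.*

We now know that $\mathcal N\le1$ almost surely. Return to the torus. Let $J_t$ be the largest number of lattice bonds joining two distinct clusters, either in $\omega_t$ or in $\omega_t$ with its last bond removed.

Call a bond *$R$-split* if, within the box of radius $R$ around it, its endpoints are both connected to the boundary but not to each other. As $R\to\infty$, these events decrease to the event that the bond joins two distinct infinite clusters. That event has probability zero in the limit process.

If $J_t\ge uM$ for some $u>0$, the two clusters involved have at least $uM/4$ sites each. For fixed $R$, at least $uM-O(R^2)$ bonds are then $R$-split in $\omega_t$. By Markov's inequality, letting $L\to\infty$ and then $R\to\infty$, we get $J_t=o(M)$ in probability.

The last bond increases $I$ by at most $J_t$, so
$$\varepsilon M<I(\omega_t)\le\varepsilon M+J_t.$$
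Given $\omega_t$, the events that two specified clusters receive equal spins are pairwise independent and have probability $1/q$. Hence
$$\mathbb E[S_{t+1}|\omega_t]=I(\omega_t)+\frac{M-I(\omega_t)}q,\qquad \operatorname{Var}(S_{t+1}|\omega_t)\le MJ_t.$$
Chebyshev's inequality gives the required convergence along the subsequence. Every subsequence has such a further subsequence, so the theorem follows. ∎

## IV. Dynamics of the IC algorithm

In this section the chain is stationary. For an observable $Y$ write $Y_k=Y(\sigma_k)$. As in [2], define
$$\Gamma_Y(k)=\frac{\operatorname{Cov}(Y_0,Y_k)}{\operatorname{Var}Y_0},\qquad \tau_Y(w)=\frac12+\sum_{k=1}^w\Gamma_Y(k).$$

Let $d=q=2$, and let $\mu$ be the infinite-volume Gibbs state at $p_c$. We use three facts about the critical Ising model.

- **(I1)** Heat-bath dynamics in a box of side $R$ has inverse spectral gap at most polynomial in $R$, for all boundary conditions [17].
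- **(I2)** With plus boundary conditions, the magnetization at distance $R$ from the boundary is at most $CR^{-c}$ [18].
- **(I3)** The covariances of the bond energies are nonnegative. For parallel bonds at a large distance $r$ they are of order $r^{-2}$ [19]. So the number of satisfied bonds in a box of side $\ell$ has $\mu$-variance at least $c\ell^2\log\ell$.

**Theorem 4.** There are constants $b,c,C>0$ with the following property. Consider the stationary IC chain for the two-dimensional Ising model with any stopping rule, and suppose that
$$\delta:=\mathbb E(f-p_c)^2+N^{-1}\log N\le c.$$
Then there is a box $\Lambda$ of side $\ell=\lfloor\delta^{-b}\rfloor$ such that:

(a) the law of the spins in $\Lambda$ is within total variation $C\ell^{-4}$ of $\mu$;

(b) the number $Y$ of satisfied bonds in $\Lambda$ obeys
$$\Gamma_Y(k)\ge1-\frac{Ck}{\log\ell}\qquad\text{for all }k\ge0.$$

In particular, $\tau_Y(w)\ge c\log(1/\delta)$ for a window $w$ of order $\log(1/\delta)$.

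*Proof.* Write $p=p_c$. Lemma 1(b) gives $D_t^\pm(p)\le CN\delta$. By convexity, the errors in (4) can only decrease if we stop conditioning on $A_t$, and we do so.

*Single sites.* Let $\nu$ be the stationary law of the spins, and let $K_x$ be the heat-bath update at $x$. Let $e_x$ be the backward error in (4) for the four bonds at $x$. The function
$$g(\sigma)=\mathbb P(\sigma_{t+1}=\sigma,\ x\text{ is isolated in }\omega_t)$$
does not depend on $\sigma_x$. With $m_x$ as in (5),
$$\sum_\sigma\big|\nu(\sigma)(1-p)^{m_x(\sigma_x)}-g(\sigma)\big|\le e_x.$$
The measure $g(\sigma)(1-p)^{-m_x(\sigma_x)}$ is invariant under $K_x$. Hence
$$\|\nu-\nu K_x\|_{\rm TV}\le Ce_x.\tag{8}$$

*Choice of the box.* Let $\Lambda'$ be a box concentric with $\Lambda$, whose side $R$ is a fixed power of $\ell$. By (I2) and monotone coupling, this power can be chosen so that the Gibbs distribution in $\Lambda'$, with any boundary condition, is within $C\ell^{-4}$ of $\mu$ on $\Lambda$. Since $\delta\ge1/N$, the box $\Lambda'$ fits in the torus if $b$ is small.

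By (4) and Markov's inequality, the boxes can be placed so that both of the following hold:

- the average of $e_x$ over $x\in\Lambda'$ is at most $C\sqrt\delta$;
- the forward and backward errors for the set of bonds in $\Lambda$ are at most $e:=C\ell\sqrt\delta$.

*Proof of (a).* Let $K$ be the average of $K_x$ over $x\in\Lambda'$. By (I1), there is $j\le R^C$ such that $K^j$ is within $\ell^{-4}$ of an exact Gibbs resampling of $\Lambda'$. By (8),
$$\|\nu-\nu K^j\|_{\rm TV}\le Cj\sqrt\delta.$$
This is at most $C\ell^{-4}$ if $b$ is small, which proves (a). Since $0\le Y\le2\ell^2$, (a) and (I3) give
$$\operatorname{Var}Y_0\ge c\ell^2\log\ell.\tag{9}$$

*Proof of (b).* Let $X_n$ be the number of bonds of $\omega_n$ in $\Lambda$, and put
$$U_n=X_n-pY_n,\qquad V_n=X_n-pY_{n+1}.$$
Then
$$p(Y_k-Y_0)=\sum_{n<k}U_n-\sum_{n<k}V_n.\tag{10}$$

Up to the error $e$, the variable $X_n$ is binomial with parameters $(Y_n,p)$ given $\sigma_n$. Up to the same error, it is binomial with parameters $(Y_{n+1},p)$ given $\sigma_{n+1}$. Take $b$ small enough that $\ell^4e\le C$. Then
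$$\mathbb EU_n^2,\ \mathbb EV_n^2\le C\ell^2,\qquad
\mathbb E\big|\mathbb E[U_n|\sigma_n]\big|,\ \mathbb E\big|\mathbb E[V_n|\sigma_{n+1}]\big|\le C\ell^{-2}.$$

Let $m<n$. By the Markov property, $U_m$ and $U_n$ are independent given $\sigma_n$. Likewise, $V_m$ and $V_n$ are independent given $\sigma_{m+1}$. All four variables are bounded in absolute value by $2\ell^2$. So $|\mathbb EU_mU_n|\le C$ and $|\mathbb EV_mV_n|\le C$.

By (10),
$$\mathbb E(Y_k-Y_0)^2\le C(k\ell^2+k^2).$$
The left side equals $2\big(1-\Gamma_Y(k)\big)\operatorname{Var}Y_0$. With (9), this proves (b) for $k\le\ell^2$. For larger $k$ the bound follows from $\Gamma_Y\ge-1$.

Finally, $\Gamma_Y(k)\ge1/2$ for $k\le(\log\ell)/2C$, which gives the statement about $\tau_Y$. ∎

The planar Ising model has no latent heat. By Theorem 1, any stopping rule whose ensemble converges to the critical state has $\delta\to0$, and hence has diverging correlation times. This applies in particular to the extension and topological rules.

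If $\delta$ decays as a power of $L$, as the data of [2,4] suggest for those rules, the correlation time is at least $c\log L$. For the density rule with $\rho=1/2$, the bound $c\log L$ holds unconditionally, by (6). There is no conflict with the measurements in [2], which concern observables of the whole system.

The proof also applies for general $q$ and $d$, with $\ell$ fixed. Suppose that $f\to p$ and that the Gibbs state $\mu$ at $p$ is unique. Convergence of finite Markov chains replaces (I1), and uniqueness replaces (I2). For suitably placed boxes one obtains
$$\liminf_{L\to\infty}\Gamma_Y(k)\ge1-\frac{Ck\,\ell^d}{\operatorname{Var}_\mu Y}.$$
Thus the Li–Sokal bound holds for the IC algorithm at every fixed scale.

## V. Summary

A stopping rule costs only $O(\log N)$ entropy per step. As a result, the IC ensemble is locally Gibbs whenever $f$ is sharply peaked. In the absence of latent heat, the diagnostic used in [2] is both necessary and sufficient.

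The peak has been established for the density rule in all dimensions and for the energy rule in two dimensions. For both rules the number of steps needed for local equilibrium is independent of the system size. For the planar Ising model, however, any stopping rule that finds the critical point has critical slowing.

Two problems remain open. The first is to prove that $f$ is peaked, at the predicted value, for the spanning, mass and susceptibility rules. The second is the energy rule for $d\ge3$, where new infinite domains can appear and Step 1 in the proof of Theorem 3 fails.
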